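\documentclass[aps]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\begin{document}

\title{Exact thermal stability of topological black holes\\
in Gauss-Bonnet gravity with a general nonlinear source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the thermally stable black holes of
Gauss-Bonnet gravity coupled to a general nonlinear electrodynamics in
$D\geq 5$ dimensions. For asymptotically flat solutions with $D=5$ or
$D\geq 9$, the stable horizon radii form exactly one interval whenever
the electric field increases with the displacement. The list of
dimensions is sharp: for $D=6,7,8$ there are such theories with
arbitrarily many stable intervals. The exponential, logarithmic and
Born-Infeld models have at most one interval, except for the exponential
model in $D=6$, where the maximum is two. For a class containing these
models, we prove that spherical adS black holes have at most one
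critical point if $D=5$ or $D\geq 8$, while three stable branches can
occur in $D=6,7$. Finally, we show that hyperbolic black holes and
rotating black branes with positive temperature are stable in both the
canonical and the grand canonical ensembles. This rules out a previously
reported instability of small branes.
\end{abstract}

\maketitle

\section{Introduction}

Gauss-Bonnet (GB) gravity is the simplest higher curvature extension of
Einstein's theory with second order field equations. Its neutral and
Maxwell-charged black holes have long been known \cite{BD}, and the
thermodynamics of the neutral adS solutions was worked out for all three
horizon topologies by Cai \cite{Cai}.

The gauge field may be made nonlinear as well. Besides the Born-Infeld
(BI) theory \cite{BI}, two much studied forms of nonlinear
electrodynamics (NLED) are the logarithmic (LNEF) and exponential (ENEF)
models \cite{models}. Hendi, Panahiyan and Mahmoudi \cite{HPM} coupled
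these two models to GB gravity and examined the heat capacity
numerically in five dimensions. They reported one interval of stable
radii for asymptotically flat black holes, and an instability of small
rotating branes below a critical value of the nonlinearity parameter.

The solutions and their thermodynamic quantities are known for an
arbitrary NLED \cite{MO}, and the horizon structure has been classified
\cite{RG} (see Ref.~\cite{BDR} for Einstein gravity). Stability in GB
and Lovelock gravity, however, has been studied model by model. Rotating
Maxwell and BI branes were shown to be stable in Refs.~\cite{branes}.
Other cases were treated mostly numerically \cite{HP,numerical}, and the
charged adS solution with a Maxwell field was found to have a triple
point in six dimensions \cite{triple}. Many stable phases can be
produced by tuning a power series NLED \cite{TWM} or higher Lovelock
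couplings \cite{WM}. Recent model-independent results, based on
convexity and causality, concern four dimensional Einstein gravity. They
constrain the extremal mass and the entropy \cite{Abe}, the number of
horizons \cite{RT}, and the temperature at a critical point
\cite{Guzman}. To our knowledge, no bound on the number of stable
branches of GB black holes is available for a general source.

The aim of this paper is to prove such bounds, for all values of the
charge and of the positive GB coupling, and to find exactly the
dimensions in which they hold. Section II collects the known solutions.
Sections III--V derive the new results, which are labeled (A)--(F). One
estimate for the six dimensional exponential model is left to the
Appendix.

\section{Field equations and topological black holes with a general source}

We work in $D=n+2\geq 5$ dimensions, so that $n$ denotes the dimension
of the horizon. The action and the static metric are
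\begin{eqnarray}
I&=&-\frac{1}{16\pi}\int d^{D}x\sqrt{-g}\left[R-2\Lambda+\alpha L_{GB}
+L(\mathcal F)\right],\\
ds^2&=&-f(r)dt^2+\frac{dr^2}{f(r)}+r^2d\Omega_k^2,\qquad k=0,\pm1,
\end{eqnarray}
where $L_{GB}=R_{\mu\nu\gamma\delta}R^{\mu\nu\gamma\delta}
-4R_{\mu\nu}R^{\mu\nu}+R^2$ and $\mathcal F=F_{\mu\nu}F^{\mu\nu}$. We
define
\begin{equation}
a=(n-1)(n-2)\alpha>0,\qquad \lambda=-\frac{2\Lambda}{n},\qquad
0\leq\lambda<\frac{n+1}{4a}, \label{range}
\end{equation}
where the upper bound ensures a nondegenerate vacuum.

For a radial electric field $E$ one has $\mathcal F=-2E^2$, and the
gauge field equation fixes the displacement,
\begin{equation}
u\equiv -E\,\frac{dL}{d\mathcal F}=\frac{q}{r^n}.
\end{equation}
We take $q>0$. A smooth Lagrangian with $L=-\mathcal F+O(\mathcal F^2)$
will be called \emph{admissible} if $E(u)$ is defined for all $u\geq0$
and $dE/du>0$. We write $E_\infty=\lim_{u\to\infty}E$, which may be
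infinite. The source enters the metric through the rescaled energy
density $h$, and we describe its shape by two ratios:
\begin{equation}
h=\frac{4Eu-L}{n}=\frac4n\int_0^uE\,du,\qquad
v=\frac uE\frac{dE}{du},\qquad \sigma=\frac{nh}{4Eu}.
\end{equation}
Admissibility gives $v>0$ and $0<\sigma<1$. Physically, $v$ is the
squared speed of a light wave that travels across the background field
and is polarized along it. We shall use
\begin{equation}
y=\frac1r,\qquad z=\frac{a}{r^2},\qquad \theta=u\frac{d}{du},\qquad
\delta=y\frac{\partial}{\partial y}\Big|_q .
\end{equation}
Then $\delta z=2z$, and $\delta=n\theta$ on functions of $u$. It follows
that
\begin{equation}
\delta h=4Eu,\qquad h=\frac{\sigma}{n}\,\delta h,\qquad
\delta^2h=n(1+v)\,\delta h,\qquad \theta\sigma=1-\sigma(1+v).
\label{ids}
\end{equation}

Some results require one more assumption. We call an admissible theory
\emph{BI-bounded} if $(v^{-1}-1)/u^2$ is nonnegative and nonincreasing,
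that is, if
\begin{equation}
v\leq1,\qquad \theta v\geq-2v(1-v). \label{BIb}
\end{equation}
Maxwell theory has $v=1$. With $\Gamma=\sqrt{1+u^2/\beta^2}$ and
$L_W=\mathrm{LambertW}(4u^2/\beta^2)$, the three nonlinear models are
\begin{equation}
\begin{array}{l|c|c|c|c|c}
 & L(\mathcal F) & E & v^{-1} & \theta v & E_\infty\\ \hline
\text{ENEF} & \beta^2\big(e^{-\mathcal F/\beta^2}-1\big) & ue^{-L_W/2}
 & 1+L_W & -2v^2(1-v) & \infty\\
\text{LNEF} & -8\beta^2\ln\big(1+\frac{\mathcal F}{8\beta^2}\big)
 & 2u/(1+\Gamma) & \Gamma & -v(1-v^2) & 2\beta\\
\text{BI} & 4\beta^2\big(1-\sqrt{1+\mathcal F/(2\beta^2)}\big) & u/\Gamma
 & \Gamma^2 & -2v(1-v) & \beta
\end{array} \label{table}
\end{equation}
All of them are BI-bounded, and the BI theory saturates the second
inequality in Eq.~(\ref{BIb}).

We need one consequence of Eq.~(\ref{BIb}). Let $w=\sigma^{-1}-1>0$.
Equation (\ref{ids}) gives $\theta w=(1+w)(v-w)$, and therefore
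\[
\theta(\sqrt v-w)\geq-\gamma\,(\sqrt v-w),\qquad
\gamma=1-v+\sqrt v+w>0 .
\]
Thus $(\sqrt v-w)\exp\int_1^u\gamma\,du/u$ is nondecreasing. It tends to
zero as $u\to0$, where $v$ and $w$ tend to one. Hence every BI-bounded
theory obeys
\begin{equation}
w^2\leq v\leq1,\qquad \sigma\geq\tfrac12 . \label{vw}
\end{equation}

The gravitational equations reduce to
$[r^{n+1}(\psi+a\psi^2)]'=r^n(h-\lambda)$ for $\psi=(k-f)/r^2$
\cite{MO}. The branch with an Einstein limit is
\begin{equation}
f=k+\frac{r^2}{2a}\big(1-\sqrt\Psi\big),\qquad
\Psi=1-\frac{4a\lambda}{n+1}+\frac{4a}{r^{n+1}}
\Big(m-\int_r^\infty r^nh\,dr\Big).
\end{equation}
From now on $y$, $z$, $u$ and $E$ are evaluated at the horizon $r_+$,
except under radial integrals. There $\sqrt\Psi=1+2kz$, so $k=-1$
requires $z<1/2$. Per unit volume of $d\Omega_k^2$, the mass, entropy
and charge are \cite{MO,HP}
\begin{eqnarray}
M&=&\frac{nm}{16\pi},\qquad m=r_+^{n-1}(k+k^2z)
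+\frac{\lambda r_+^{n+1}}{n+1}+\int_{r_+}^\infty r^nh\,dr,\\
S&=&\frac{r_+^n}{4}\Big(1+\frac{2nkz}{n-2}\Big),\qquad Q=\frac{q}{4\pi}.
\end{eqnarray}
They satisfy $dM=TdS+\Phi dQ$, with $\Phi=\int_{r_+}^\infty E\,dr$ and
\begin{equation}
4\pi T=\frac NW,\qquad N=(n-1)ky^2+(n-3)k^2zy^2+\lambda-h,\qquad
W=y(1+2kz). \label{T}
\end{equation}
Here $\partial m/\partial r_+=r_+^nN$ and
$S'\equiv dS/dr_+=nr_+^nW/4>0$.

For $k=1$ we have
\begin{equation}
\delta N-nN=-(n-1)(n-2)y^2-(n-3)(n-4)zy^2-n\lambda-(1-\sigma)\delta h<0,
\label{mono}
\end{equation}
so $r_+^nN$ increases with $r_+$. For $k=0,-1$ one has directly
$\delta N<0$. The radii with $T>0$ therefore form a half-line $r_+>r_0$.
Each of them is the outermost horizon of a real exterior solution,
because $m$ increases on this half-line and $r^{n+1}\Psi$ increases with
$r$. For $k=1$ and $r_+\to0$, the quantity $r_+^nN$ tends to
$-4qE_\infty/n$ if $n\neq4$, and to $a-qE_\infty$ if $n=4$. Hence
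$r_0>0$ is an extremal radius, except when $D=6$ and $qE_\infty\leq a$.

The heat capacity is $C_Q=TS'/(\partial T/\partial r_+)_q$. By a
\emph{stable window} we mean a maximal interval of $r_+>r_0$, at fixed
charge, on which $(\partial T/\partial r_+)_q>0$.

\section{Thermal stability of asymptotically flat black holes
($\Lambda=0$, $k=1$)}

We keep $\lambda$ for a moment, since the same formulas are needed in
the next section. For $k=1$, differentiation of Eq.~(\ref{T}) gives
\begin{equation}
4\pi r_+^2W^2\,\frac{\partial T}{\partial r_+}
=(1+6z)N-(1+2z)\delta N=Y+(1+6z)\lambda-y^2\Delta, \label{slope}
\end{equation}
where
\begin{equation}
Y=(1+2z)\delta h-(1+6z)h,\qquad \Delta=n-1+(n-7)z+2(n-3)z^2 .
\end{equation}
We have $Y>0$, because $h<\delta h/3$. The polynomial $\Delta$ is
positive for $n\geq4$ and equals $2-4z$ for $n=3$. By Eq.~(\ref{mono}),
the middle member of Eq.~(\ref{slope}) exceeds $-[n-1+2(n-3)z]N$.
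Consequently,
\begin{equation}
T\leq0\quad\Longrightarrow\quad \partial T/\partial r_+>0 . \label{cold}
\end{equation}
In particular, all stationary points of $T$ have positive temperature,
and nearly extremal black holes are stable.

Now let $\lambda=0$. Wherever $\Delta>0$, stability is equivalent to
\begin{equation}
\rho\equiv\frac{Y}{y^2\Delta}>1 .
\end{equation}
The key observation is that the derivative of $\rho$ factorizes. Put
\[
\Delta_1=y^{-2}\delta(y^2\Delta)=2(n-1)+4(n-7)z+12(n-3)z^2 .
\]
Direct expansion gives
\begin{eqnarray}
\delta Y&=&(1+2z)(n-1+nv)\,\delta h-12zh,\nonumber\\
(n-1)\Delta-\Delta_1&=&P,\qquad
(1+6z)\Delta_1-12z\Delta=(1+2z)U, \label{alg}
\end{eqnarray}
with
\begin{eqnarray}
P&=&(n-1)(n-3)+(n-5)(n-7)z+2(n-3)(n-7)z^2,\\
U&=&2(n-1)-24z+24(n-3)z^2 .
\end{eqnarray}
Inserting these in $\delta\rho=(\Delta\,\delta Y-\Delta_1Y)/(y^2\Delta^2)$,
we obtain
\begin{equation}
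\delta\rho=\frac{(1+2z)\,\delta h}{y^2\Delta^2}\,K,\qquad
K=P+\frac{\sigma}{n}U+nv\Delta . \label{K}
\end{equation}

For $n\geq7$ we have $P>0$ and $U\geq6(1-2z)^2$, so $K>0$. For $n=3$,
Eq.~(\ref{slope}) shows that $\partial T/\partial r_+>0$ when
$z\geq1/2$, while for $z<1/2$
\[
K=8z(1-\sigma)+\tfrac43\sigma+3v\Delta>0 .
\]
In both cases $\partial T/\partial r_+$ has at most one zero, and it is
simple. A zero exists because $T$ vanishes at $r_0$ and at infinity. We
have proved the following.

\medskip\noindent
\textbf{(A)} \emph{Let $D=5$ or $D\geq9$. For every admissible NLED and
all $\alpha,q>0$, the heat capacity diverges at exactly one radius
$r_{+max}>r_0$. It is positive for $r_0<r_+<r_{+max}$ and negative for
$r_+>r_{+max}$. In five dimensions $r_{+max}>2\sqrt\alpha$.}
\medskip

The single interval seen numerically in Ref.~\cite{HPM}, and the
coincidence of its lower end with $r_0$, are special cases of (A).

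For $n=4,5,6$ the leading coefficient of $P$ is negative, and (A) is
false. To show this, we construct a theory whose temperature is constant
on an interval, and then perturb it. (Compactly supported deformations
of a constitutive law were used for another purpose in
Ref.~\cite{Guzman}.) Let $y_1$ be the point where $z=10$. There,
\[
\Big(P+\frac{U}{2n},\ n\Delta\Big)=
\Big(-\frac{1185}{4},\,692\Big),\quad\Big(-\frac{1676}{5},\,1920\Big),
\quad\Big(-\frac{85}{6},\,3570\Big)
\]
for $n=4,5,6$, respectively. We can therefore fix $\sigma_1$ slightly
above $1/2$ so that $K=0$ is solved by some $v_1\in(0,1)$. Consider
\[
h_*(y)=(n-1)y^2+(n-3)ay^4-\tau W(y).
\]
For any constant $\tau$ this profile gives $4\pi T\equiv\tau$, and so
$\rho\equiv1$. Choose $\tau$ such that
\[
h_*=\frac{\sigma_1y^2\Delta}{n(1+2z)-\sigma_1(1+6z)}\qquad
\text{at } y=y_1 .
\]
Then $Y=y^2\Delta$ gives $\delta h_*=nh_*/\sigma_1>0$ at $y_1$. Equation
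(\ref{K}) holds for any profile with $\delta h>0$, if $\sigma$ and $v$
are defined through Eq.~(\ref{ids}). It therefore gives $v(y_1)=v_1$.
Thus $h_*$ has $\delta h_*>0$ and $0<v<1$ on a short interval
$[y_1,y_2]$.

Extend $v$ from this interval to a smooth function with values in
$(0,1]$, equal to one for small and for large $y$. Define $\delta h$
everywhere by $\delta^2h=n(1+v)\delta h$ and
$\delta h(y_1)=\delta h_*(y_1)$, and set $h=\int_0^y\delta h\,dy/y$. The
resulting $\sigma(y_1)$ is arbitrarily close to $1/2$ if $v=1$ until
just below $y_1$. It is arbitrarily close to one if $v$ is small over a
long logarithmic range below $y_1$. Interpolating linearly between two
such extensions, we reach $\sigma(y_1)=\sigma_1$, and then $h=h_*$ on
$[y_1,y_2]$.

Finally, replace $h$ by $h-\epsilon\chi W$, where $\chi$ is smooth and
supported inside $(y_1,y_2)$. For small $\epsilon$ the inequalities
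$\delta h>0$ and $0<v\leq1$ persist. At small $y$ we have
$h\propto y^{2n}$, and we choose $q$ so that $h=2u^2/n$ there. The
relations $E=\delta h/(4u)$ and $L=\delta h-nh$ now define an admissible
Lagrangian. Its temperature on $[y_1,y_2]$ is
$(\tau+\epsilon\chi)/4\pi$, where $\tau>0$ by Eq.~(\ref{cold}), and
$\chi$ may oscillate as often as we wish.

\medskip\noindent
\textbf{(B)} \emph{Let $D=6$, $7$ or $8$ and $\alpha>0$. For any integer
$j$ there are an admissible NLED and a charge with at least $j$ stable
windows. The theory can be taken to equal Maxwell's for weak fields and
to have $0<v\leq1$ on all electric backgrounds.}
\medskip

Condition (\ref{BIb}) removes this freedom in seven and eight
dimensions. Indeed, Eq.~(\ref{vw}) yields
\[
(1+w)K\geq P+\frac Un+Pw+n\Delta w^2 .
\]
The right side is positive for all real $w$ if $4\Delta(nP+U)-P^2>0$.
This polynomial equals
\[
\begin{array}{ll}
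64\left[z^2\left(z-\frac72\right)^2+\frac{27}{4}z^2-12z+11\right],&n=5,\\[3pt]
828z^4-876z^3+3419z^2-970z+1775,&n=6 .
\end{array}
\]
The first is positive since $12^2<27\cdot11$. The second is positive
since $2z^3\leq z^4+z^2$ and $2z\leq z^2+1$. Hence $K>0$ again.

\medskip\noindent
\textbf{(C)} \emph{For BI-bounded theories, which include ENEF, LNEF and
BI, the conclusion of (A) also holds in $D=7$ and $D=8$.}
\medskip

It remains to treat the three models in six dimensions. Let $n=4$,
$x=z-3/2$ and $s=1-\sigma\in(0,1/2]$. Then
\begin{equation}
\Delta=2x^2+3x+3,\qquad K=4v\Delta-3x-6s(x+1)^2 . \label{K6}
\end{equation}
If $K\leq0$, then $0<4v\Delta\leq3x+3(x+1)^2<2\Delta$. Since $x>-3/2$,
this shows that
\begin{equation}
K\leq0\quad\Longrightarrow\quad v<\tfrac12\ \text{ and }\ x>-1 .
\label{loc}
\end{equation}
In particular, $K>0$ for small $y$. From $\delta x=2x+3$,
$\delta s=4(v-s-sv)$ and $\delta E=4vE$ we find a second identity,
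\begin{equation}
\delta(EK)=E\,(4g\Delta-B),\qquad g=v+4v^2+4\theta v,\qquad
B=6x+9+12s(x+1). \label{second}
\end{equation}
According to Eq.~(\ref{table}),
\[
g=\left\{\begin{array}{ll}
v(1-4v+8v^2),&\text{ENEF}\\
v(2v-1)(2v+3),&\text{LNEF}\\
v(12v-7),&\text{BI}
\end{array}\right. .
\]

For LNEF and BI, Eq.~(\ref{loc}) gives $g<0$ and $B>0$ at every zero of
$K$. Thus $K$ can cross zero only downward as $y$ grows, and it does so
at most once. The set where $\rho>1$ is then an interval. It is nonempty
if $qE_\infty>a$, by Eq.~(\ref{cold}). It is empty if
$12qE_\infty\leq a$, because
\[
\rho<\frac{4qE_\infty}{a}\,\frac{z(1+2z)}{\Delta}<\frac{12qE_\infty}{a}.
\]

For ENEF we have $s=(1-e^{-L_W/2})/L_W$. Take
\begin{equation}
a\beta^2=\frac{368}{58e^{3/2}-25},\qquad
q=\frac{\sqrt3\,e^{3/2}}{32}\,\beta a^2 . \label{example}
\end{equation}
At $r_+=\sqrt a/2$ these values give $z=4$, $L_W=3$, $\Delta=23$ and
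$Y=\beta^2(58e^{3/2}-25)/4$, so that $\rho=1$. Moreover, $v=1/4$ and
$s>1/4$, so $K=(31-147s)/2<0$. This radius is therefore a strict local
minimum of $T$. One window begins there and another begins at $r_0$. The
Appendix proves that a third window never occurs.

\medskip\noindent
\textbf{(D)} \emph{In $D=6$ the LNEF and BI black holes have at most one
stable window. There is one if $qE_\infty>6\alpha$, and none if
$qE_\infty\leq\alpha/2$. The ENEF black holes have one or two windows,
and the parameters (\ref{example}) give two.}

\section{Thermal stability of spherical adS black holes
($\Lambda<0$, $k=1$)}

By Eq.~(\ref{slope}), a black hole is stable precisely when $\lambda$
exceeds
\begin{equation}
\lambda_s(y)=\frac{y^2\Delta-Y}{1+6z}.
\end{equation}
At a critical point the first two derivatives of $T$ with respect to
$r_+$ vanish, which means $\lambda=\lambda_s$ and $\delta\lambda_s=0$.
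Equation (\ref{alg}) gives
\begin{equation}
\delta\lambda_s=\frac{1+2z}{(1+6z)^2}\big(y^2U-\Sigma\,\delta h\big),
\qquad \Sigma=X+nv(1+6z),\qquad X=n-1+6(n-3)z .
\end{equation}
This is negative where $U\leq0$. Where $U>0$ it has the sign of
$1-\kappa$, with $\kappa=\Sigma\,\delta h/(y^2U)$. Writing
\[
\mu=\frac{\delta U}{U}=4+\frac{8(6z-n+1)}{U},
\]
we find
\begin{equation}
\Sigma\,\delta\ln\kappa=(n-2-\mu)X+12(n-3)z
+(1+6z)\left[(2n-3-\mu)nv+n^2v^2+n^2\theta v\right]. \label{kappa}
\end{equation}
The right side decreases with $\mu$, so we may replace $\mu$ by any
upper bound $\mu_0$. For a BI-bounded theory the square bracket is then
at least $3n^2v^2-(3+\mu_0)nv\geq-(3+\mu_0)^2/12$. Therefore
\begin{equation}
\Sigma\,\delta\ln\kappa\geq G\equiv(n-2-\mu_0)X+12(n-3)z
-\frac{(3+\mu_0)^2}{12}(1+6z).
\end{equation}

For $n=3$, the condition $U>0$ means $z<1/6$, and then $\mu<0$. Taking
$\mu_0=0$ gives $G=(5-18z)/4>0$. For $n\geq6$, $U$ is positive and
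$\mu<17/4$, because
\[
24(n-3)z^2-216z+34(n-1)\geq72\left(z-\tfrac32\right)^2+8>0 .
\]
For $n\geq7$ this choice of $\mu_0$ gives
$G\geq\frac92+66z-\frac{841}{192}(1+6z)>0$. For $n=6$ we use the
identities
\[
(3-\mu)U=6(1-2z)(6z+5),\qquad (4-\mu)U=8(5-6z),\qquad
(21-5\mu)U=6(7-6z)(5-2z)
\]
to divide the half-line into four ranges:
\[
\begin{array}{c|c|c|c|c}
z & (0,\frac12] & [\frac12,\frac56] & [\frac56,\frac76] & [\frac76,\infty)\\[2pt] \hline
\mu_0 & 3 & 4 & 21/5 & 17/4\\
G & \ 2+36z\ & \ (138z-49)/12\ & \ (162z-133)/25\ & \ (1002z-1081)/192
\end{array}
\]
Each entry in the last row is positive on its range.

In all these cases $\kappa$ is strictly increasing, so $\lambda_s$ has
at most one stationary point. Now $\lambda_s\simeq(n-1)y^2$ for small
$y$, and $\lambda_s<0$ for large $y$ by Eq.~(\ref{cold}) with
$\lambda=0$. Hence $\lambda_s$ has a unique maximum $\lambda_c>0$. For
$n=3$ we have $a\lambda_c<\max_z z(2-4z)/(1+6z)=1/9$, so $\lambda_c$
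always lies in the range (\ref{range}). In higher dimensions it may lie
above that range.

The two remaining dimensions behave differently. For $D=6$, three stable
branches occur already with a Maxwell field \cite{triple}. For $D=7$ and
$z=1$, Eq.~(\ref{kappa}) reduces to
\[
\Sigma\,\delta\ln\kappa=175\left(\tfrac12v+v^2+\theta v\right),
\]
which is negative at $v=1/4$ for both LNEF and BI. At fixed $v$ we have
$\delta h\propto\beta^2$, so we can choose $q$ and $\beta$ to make
$v=1/4$ and $\kappa=1$ at $z=1$. This point is a strict local minimum of
$\lambda_s$. There $\delta h=32y^2/(16+35v)<2y^2$, so
$Y<6y^2=y^2\Delta$, and $0<\lambda_s<6/(7a)$ lies in the range
(\ref{range}). For $\lambda$ slightly above this minimum, there is a
stable window around $r_+=\sqrt a$ with unstable intervals on both
sides. The nearly extremal and the very large black holes form two
further windows.

\medskip\noindent
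\textbf{(E)} \emph{Let $D=5$ or $D\geq8$. For every BI-bounded NLED and
all $\alpha,q>0$ there is a single critical value $\lambda_c$. For
$\lambda>\lambda_c$ all black holes with $T>0$ are stable. For
$0<\lambda<\lambda_c$ there are exactly two stable windows, $(r_0,r_1)$
and $(r_2,\infty)$. The statement fails in $D=6$ for Maxwell theory, and
in $D=7$ for LNEF and BI.}
\medskip

When there are two windows, the difference of their free energies is
monotonic in $T$, since its derivative is the difference of their
entropies. Thus for $D=5$ and $D\geq8$ these black holes have no triple
point, and no reentrant transition as the temperature is varied.

\section{Thermal stability of hyperbolic black holes and rotating black
branes ($\Lambda<0$, $k=-1,0$)}

For these topologies we can control the full Hessian of the mass. Its
positivity implies stability in both the canonical and the grand
canonical ensembles. We begin with the static solutions. The potential
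obeys the scaling law $\Phi(cr_+,c^nq)=c\,\Phi(r_+,q)$ (see
Ref.~\cite{BDR} for such scale transformations). Differentiating at
$c=1$ gives $nq\,\partial_q\Phi=\Phi+r_+E$. With
\[
Z=4\pi T\,\delta W-\delta(N+h),
\]
the second derivatives of $M(S,Q)$ are
\begin{equation}
M_{SS}=\frac{nr_+^{n-1}(4Eu+Z)}{16\pi S'^2},\qquad
M_{SQ}=-\frac{E}{S'},\qquad M_{QQ}=\frac{4\pi(\Phi+r_+E)}{nq}.
\end{equation}
The term $-M_{SQ}^2$ cancels in the determinant, leaving
\begin{equation}
M_{SS}M_{QQ}-M_{SQ}^2=\frac{4Eu\Phi+Z(\Phi+r_+E)}{4ur_+S'^2}.
\end{equation}
It is therefore enough to show that $Z>0$ whenever $T>0$.

For $k=0$ this is immediate, since $Z=4\pi Ty$. For $k=-1$ we have
\[
\frac{Z}{y^2}=4\pi Tr_+(1-6z)+2(n-1)-4(n-3)z,
\]
which is positive for $z\leq1/6$. For $1/6<z<1/2$, we use $h>0$ and
Eq.~(\ref{range}) in Eq.~(\ref{T}) to obtain
\[
4\pi Tr_+<\frac{n+1-4(n-1)z+4(n-3)z^2}{4z(1-2z)}=\frac{n+1-2(n-3)z}{4z}.
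\]
It follows that $4zZ/y^2>(1-2z)[n+1+2(n-3)z]>0$. The static Hessian is
thus positive definite for both topologies.

Rotating branes are obtained by boosting the $k=0$ solution along its
compact directions. Let $b_i$ be the rotation parameters, $l$ the length
scale of the boost, $\Xi=(1+\sum_ib_i^2/l^2)^{1/2}$ and $p=m/16\pi$.
Marking static quantities by a bar, the standard charges and potentials
are \cite{branes,HP}
\begin{eqnarray}
&&M=p\left[(n+1)\Xi^2-1\right],\qquad J_i=(n+1)p\,\Xi b_i,\qquad
S=\Xi\bar S,\qquad Q=\Xi\bar Q,\nonumber\\
&&T=\bar T/\Xi,\qquad \Phi=\bar\Phi/\Xi,\qquad \Omega_i=b_i/(\Xi l^2).
\end{eqnarray}
The static mass $\bar M=np$ is homogeneous of degree $(n+1)/n$ in
$(\bar S,\bar Q)$, so $\bar T\bar S+\bar\Phi\bar Q=(n+1)p$. Hence
$p(\bar T,\bar\Phi)$ is the Legendre transform of $\bar M$. It is
positive, it is homogeneous of degree $n+1$, and its Hessian $H$ is
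positive definite. With $\omega_i=l\Omega_i$, the Legendre transform of
the rotating mass is
\begin{equation}
\Pi\equiv TS+\Phi Q+\sum_i\Omega_iJ_i-M=p(\Xi T,\Xi\Phi)=A\,p(T,\Phi),
\qquad A=\Xi^{n+1}=(1-|\omega|^2)^{-(n+1)/2}.
\end{equation}
Its derivatives with respect to $(T,\Phi,\Omega_i)$ are $(S,Q,J_i)$.

Let a dot denote the derivative along a straight line in
$(T,\Phi,\omega)$, and put $e=(T,\Phi)$. Homogeneity of $p(e)$ gives
$H(e,e)=n(n+1)p$ and $H(e,\dot e)=n\dot p$. The Cauchy-Schwarz
inequality for $H$ and direct differentiation of $A$ then give
\[
\frac{\ddot p}{p}\geq\frac{n}{n+1}\Big(\frac{\dot p}{p}\Big)^2,\qquad
\frac{\ddot A}{A}=(n+1)\Xi^2|\dot\omega|^2
+\frac{n+3}{n+1}\Big(\frac{\dot A}{A}\Big)^2 .
\]
Consequently,
\begin{equation}
\frac{\ddot\Pi}{\Pi}\geq\frac{n}{n+1}\Big(\frac{\dot p}{p}\Big)^2
+2\,\frac{\dot p}{p}\frac{\dot A}{A}
+\frac{n+3}{n+1}\Big(\frac{\dot A}{A}\Big)^2+(n+1)\Xi^2|\dot\omega|^2 .
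\end{equation}
The first three terms have a nonnegative sum, because $n(n+3)>(n+1)^2$.
Hence $\ddot\Pi>0$ if $\dot\omega\neq0$. If $\dot\omega=0$, then
$\ddot\Pi=A\,H(\dot e,\dot e)>0$. The Hessian of $\Pi$ is therefore
positive definite, and so is its inverse, the Hessian of $M(S,Q,J_i)$.
The inequality just used says that the squared sound speed $1/n$ is
below one. This link between stability and causality is familiar from
relativistic fluids \cite{HL}.

\medskip\noindent
\textbf{(F)} \emph{For every admissible NLED and every $D\geq5$, the
Hessian of the mass is positive definite for all static hyperbolic black
holes with $T>0$. The same holds for all black branes with $T>0$ and
arbitrary rotation parameters.}
\medskip

This extends the Maxwell and BI results of Refs.~\cite{branes} to a
general source, and it corrects the brane analysis of Ref.~\cite{HPM}.
That paper reported a value $\beta_c$ below which the temperature is
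always positive and small branes are unstable. Its temperature formula
agrees with ours, $T=r_+(\lambda-h)/(4\pi\Xi)$. Since $h$ increases from
zero to infinity as $r_+$ decreases, there is an extremal radius for
every $\beta$, and by (F) all larger branes are stable.

The proof of (F) uses only $E(u)>0$, which is the strict null energy
condition, and not $dE/du>0$. The small unstable branes of
Ref.~\cite{HP} were obtained from a first order expansion in which $E$
changes sign at small radius, so that this condition fails.

\section{Closing Remarks}

We have replaced the numerical stability analysis of two five
dimensional models by exact statements for general sources in all
dimensions $D\geq5$. For asymptotically flat black holes, the largest
possible number of stable windows is
\[
\begin{array}{l|c|c|c|c}
 & D=5 & D=6 & D=7,8 & D\geq9\\ \hline
\text{all admissible theories} & 1 & \text{unbounded} & \text{unbounded} & 1\\
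\text{ENEF} & 1 & 2 & 1 & 1\\
\text{LNEF and BI} & 1 & 1 & 1 & 1
\end{array}
\]
The dependence on the dimension comes from the factor $(n-3)(n-7)$ in
the polynomial $P$.

With a negative cosmological constant, spherical black holes of
BI-bounded theories have at most two stable branches for $D=5$ and
$D\geq8$. In seven dimensions the logarithmic and BI models can have a
third. Hyperbolic black holes and rotating branes are stable whenever
their temperature is positive.

All of these statements concern the thermal stability of electrically
charged solutions with $\alpha>0$ and $\Lambda\leq0$, and the spherical
ones refer to the canonical ensemble. They do not imply dynamical
stability. It would be interesting to compare the windows found here
with the dynamically stable ones, and to look for an analogue of
Eq.~(\ref{K}) in higher order Lovelock gravity.

\begin{center}
\textbf{Appendix}
\end{center}

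We prove that the asymptotically flat ENEF black holes have at most two
windows in $D=6$. Here $v=1/(1+L_W)$ and $s=(1-e^{-L_W/2})/L_W$ both
decrease with $y$. We write $g=vc(v)$, where $c(v)=1-4v+8v^2$ is
positive, and is increasing for $v\geq1/4$.

First, we show that $4g\Delta<B$ at every zero of $K$ with $L_W\leq3$.
In both cases below we find $x>0$. Since $s>1/4$, this gives $B>9x+12$.

Suppose that $L_W\leq5/2$, so $v\geq2/7$. By convexity and
$e^{5/4}<7/2$ we have $e^{L_W/2}\leq1+L_W$, which is equivalent to
$s\leq v$. Then $K=0$ in Eq.~(\ref{K6}) implies $v(2x^2+6)\leq3x$. This
forces $0<x<4.6$ and $v\leq\sqrt3/4$, so $c<0.77$. Using
$\Delta\leq\frac54(2x^2+6)$, we get $v\Delta\leq15x/4$, and hence
\[
4g\Delta<11.55\,x<9x+12 .
\]

Suppose instead that $5/2\leq L_W\leq3$, so $1/4\leq v\leq2/7$ and
$c\leq25/49$. Now
\[
(1+L_W)e^{-L_W/2}\geq4e^{-3/2}>\tfrac78\geq1-\tfrac{1}{20}L_W,
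\]
which gives $s<21v/20$. Since $8\Delta-15(x+1)^2=(x-3)^2\geq0$, the
equation $K=0$ implies $v\Delta\leq75x/16$. This forces $0<x<8$, and
hence
\[
4g\Delta<9.6\,x<9x+12 .
\]
By Eq.~(\ref{second}), every zero of $K$ with $L_W\leq3$ is thus a
simple downward crossing.

Next, consider the region $L_W\geq3$, $x\geq-1$, which is a half-line
$y\geq y_*$. There $v\leq1/4$ and $0<g\leq1/8$. At a point where
$4g\Delta=B$ we have $\Delta\geq2B\geq12x+18$, and so $x>5$. At such a
point,
\[
\frac{\delta\Delta}{\Delta}=\frac{8x^2+18x+9}{2x^2+3x+3}>4,\qquad
\frac{\delta g}{g}=-8v(1-v)\frac{1-8v+24v^2}{1-4v+8v^2}\geq-\frac32,
\qquad \frac{\delta B}{B}\leq\frac{2x+3}{x+1}<\frac52,
\]
where the last estimate uses $\delta s<0$. Therefore
$\delta\ln(4g\Delta/B)>0$, and $4g\Delta-B$ can cross zero only upward.
On $y\geq y_*$ the function $EK$ thus first decreases and then
increases, and either part may be absent.

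For $y\leq y_*$ we have $L_W\leq3$ or $x\leq-1$. By the first step and
Eq.~(\ref{loc}), $K$ starts positive and has at most one zero there,
which is a downward crossing. Altogether, the sequence of signs of $K$
is $(+,-,+)$ or an initial part of it. By Eq.~(\ref{K}), $\rho$ has at
most two intervals of increase, and it starts from zero at $y=0$. The
set where $\rho>1$ therefore has at most two components, which completes
the proof of (D).

\begin{thebibliography}{99}

\bibitem{BD} D. G. Boulware and S. Deser, Phys. Rev. Lett. \textbf{55},
2656 (1985); D. L. Wiltshire, Phys. Lett. B \textbf{169}, 36 (1986).

\bibitem{Cai} R. G. Cai, Phys. Rev. D \textbf{65}, 084014 (2002).

\bibitem{BI} M. Born and L. Infeld, Proc. R. Soc. Lond. A \textbf{144},
425 (1934).

\bibitem{models} H. H. Soleng, Phys. Rev. D \textbf{52}, 6178 (1995);
S. H. Hendi, JHEP \textbf{03}, 065 (2012).

\bibitem{HPM} S. H. Hendi, S. Panahiyan and E. Mahmoudi,
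arXiv:1406.2357.

\bibitem{MO} O. Mi\v{s}kovi\'c and R. Olea, arXiv:1012.4867.

\bibitem{RG} D. Rubiera-Garcia, arXiv:1503.04281.

\bibitem{BDR} H. Benbellout, J. Diaz-Alonso and D. Rubiera-Garcia,
arXiv:1807.06298.

\bibitem{branes} M. H. Dehghani and R. B. Mann, arXiv:hep-th/0602243;
M. H. Dehghani and S. H. Hendi, arXiv:hep-th/0611087;
M. H. Dehghani, N. Alinejadi and S. H. Hendi, arXiv:0802.2637.

\bibitem{HP} S. H. Hendi and S. Panahiyan, arXiv:1501.05481.

\bibitem{numerical} S. H. Hendi and A. Dehghani, arXiv:1510.06261;
N. Kumar and S. Gangopadhyay, arXiv:2011.05137.

\bibitem{triple} S. W. Wei and Y. X. Liu, arXiv:1402.2837;
A. M. Frassino, D. Kubiz\v{n}\'ak, R. B. Mann and F. Simovic,
arXiv:1406.7015.

\bibitem{TWM} M. Tavakoli, J. Wu and R. B. Mann, JHEP \textbf{12}, 117
(2022).

\bibitem{WM} J. Wu and R. B. Mann, arXiv:2212.08673.

\bibitem{Abe} Y. Abe, M. M\'edevielle, T. Noumi and K. Yoshimura,
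arXiv:2505.23483.

\bibitem{RT} J. G. Russo and P. K. Townsend, arXiv:2601.07789.

\bibitem{Guzman} A. Guzm\'an, arXiv:2612.25614.

\bibitem{HL} W. A. Hiscock and L. Lindblom, Ann. Phys. (N.Y.)
\textbf{151}, 466 (1983).

\end{thebibliography}

\end{document}
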